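\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\iso}{\cong}
\newcommand{\Set}{\textnormal{\bf Set}}
\newcommand{\Enrich}[1]{#1{\textnormal{-Cat}}}
\newcommand{\Ch}{\textnormal{Ch}}
\newcommand{\ext}{\textnormal{ext}}

\begin{document}

\title{Lifting Multitensors by Finite Colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batanin, Cisinski and Weber asked whether a multitensor $E$ on a category $V$ can be replaced by a functor operad on $V^{E_1}$ with the same enriched categories. They proved that it can when $V$ is cocomplete and $E$ is distributive and accessible. We show that it is enough for $V^{E_1}$ to have coequalisers and pushouts, and we give a necessary and sufficient condition for such a lifting to exist. In general the answer is negative, even for a distributive multitensor on the category of directed graphs. Among coproduct preserving monads on a Grothendieck topos, we determine exactly the unary parts for which the answer is always positive.
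\end{abstract}
\maketitle
\tableofcontents

\section{Multitensors and their liftings}

This paper concerns the process, introduced by Batanin, Cisinski and Weber \cite{BCW09,BCW11,BCW13}, which absorbs the unary part of a lax monoidal structure into the base category. Their motivating example starts from a lax monoidal structure on $2$-globular sets whose enriched categories are Gray categories, and produces the Gray tensor product of $2$-categories. A more classical example has the same shape. The functors $(Z_1,...,Z_n) \mapsto \mathbb{Z}[Z_1 \times ... \times Z_n]$ form a lax monoidal structure on $\Set$ whose enriched categories are the preadditive ones, and this ought to produce the tensor product of abelian groups. The existing lifting theorem covers the first example but not the second. Our purpose is to determine how far the process extends.

In the terminology of \cite{BW}, a \emph{multitensor} $(E,u,\sigma)$ on a category $V$ is a family of functors $E_n:V^n \to V$ for $n \geq 0$, with natural maps $u:Z \to E_1Z$ and
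\[ \sigma : E(E(Z_{11},...,Z_{1n_1}),...,E(Z_{k1},...,Z_{kn_k})) \to E(Z_{11},...,Z_{kn_k}), \]
such that
\[ \sigma u = 1, \qquad \sigma E(u,...,u) = 1, \qquad \sigma\sigma = \sigma E(\sigma,...,\sigma). \]
Components are left to be inferred from the context. One calls $E$ \emph{distributive} (resp. \emph{$\lambda$-accessible}) when each $E_n$ preserves coproducts (resp. $\lambda$-filtered colimits) in each variable. A \emph{$V$-graph} $Y$ is a set of objects together with homs $Y(a,b) \in V$, and these form a category $\ca GV$. An \emph{$E$-category} is a $V$-graph with unital and associative composition maps
\[ \kappa : E(Y(a_0,a_1),...,Y(a_{n-1},a_n)) \to Y(a_0,a_n) \]
for all $n \geq 0$. We write $\Enrich E$ for the category of $E$-categories and $E$-functors.

The functor $E_1$ underlies a monad, the \emph{unary part} of $E$, and $E$ is a \emph{functor operad} when this is the identity monad. Throughout we put
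\[ T = E_1, \qquad A = V^{E_1}, \]
and we usually suppress the forgetful functor $U:A \to V$. Each $E(Z_1,...,Z_n)$ is a $T$-algebra with action $\sigma$, and the maps $E(g_1,...,g_n)$ and $\sigma$ are algebra maps. The homs of an $E$-category are algebras too, so there is a forgetful functor $\Enrich E \to \ca GA$. The following is question(1) of \cite{BCW11}.
\begin{question}\label{q:lift}
Is there a functor operad $F$ on $V^{E_1}$ such that $\Enrich F \iso \Enrich E$ over $\ca GV$?
\end{question}
Theorem(7) of \cite{BCW11}, published as theorem(3.3) of \cite{BCW13}, says that if $V$ is cocomplete and $E$ is distributive and $\lambda$-accessible, then up to isomorphism there is a unique distributive such $F$, and that it is $\lambda$-accessible. Distributivity is used there to encode $E$ as a monad on $\ca GV$, and accessibility to make a transfinite construction converge. We know of no later improvement.

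Our main result, theorem(\ref{thm:lift}), assumes none of this. It shows that \emph{question(\ref{q:lift}) has a positive answer whenever $V^{E_1}$ has coequalisers and pushouts}. This covers every multitensor on $\Set$, and every multitensor on a cocomplete category whose unary part is accessible. Each lifted tensor product is obtained from those of lower arity by one finite colimit of algebras. For arbitrary $V$ and $E$, the existence of these particular colimits is necessary and sufficient for the existence of a \emph{lifting}. By this we mean a functor operad which has the same enriched categories as $E$, even when these are allowed to be graded by a small category. A lifting is unique, and it inherits distributivity and accessibility from $E$. When $V$ has a terminal object and a strict initial object which $E$ preserves, the same condition is necessary and sufficient for question(\ref{q:lift}) exactly as it is stated.

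One might hope that no hypothesis is needed, at least for distributive multitensors on cocomplete categories. Theorem(\ref{thm:counter}) shows that this fails for $d$-globular sets for every $d \geq 1$. Theorem(\ref{thm:range}) then gives the exact range of unary parts. For a coproduct preserving monad $T$ on a Grothendieck topos $V$, the answer is positive for all multitensors with unary part $T$ iff either $V^T$ has coequalisers or every $T$-algebra is a retract of a free one.

Several of the ideas we use have earlier sources. Reading off a tensor product from the free enriched category on a path is the strategy of \cite{BCW11}. Graded enriched categories are lax functors in the sense of B\'enabou \cite{Ben}. Our colimits are analogues, formed in $V^{E_1}$, of the lax latching objects which Bacard \cite{Bac} uses for lax diagrams in a $2$-category. For a multitensor coming from a monoidal monad, the binary case of our construction is the tensor product of algebras of Linton \cite{Lin} and Guitart \cite{Gui}, studied further by Seal \cite{Seal}. The monad in our counterexample is modelled on Ad\'amek's example \cite{Ada} of a monad on a cocomplete category whose category of algebras is not cocomplete.

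Section(\ref{sec:lifting}) proves the lifting theorem, apart from a calculation with nullary operations which is deferred to appendix(\ref{sec:units}). Section(\ref{sec:lifted}) gives sufficient conditions, examples, and the formal properties of the lifting. Section(\ref{sec:distributive}) compares liftings with ungraded solutions of question(\ref{q:lift}), and recovers the theorem of \cite{BCW11}. The counterexample is in section(\ref{sec:counter}), and the range of the theorem is determined in section(\ref{sec:range}).

\section{The lifting theorem}\label{sec:lifting}

The lifted tensor product of algebras $X_1,...,X_n$ should be the hom from $0$ to $n$ in an $E$-category freely generated by a path with edges $X_1,...,X_n$. If $E$ is not distributive, that hom also receives contributions from paths which run backwards. We shall therefore leave out the backward homs altogether. We then set aside the nullary operations. After this the hom from $0$ to $n$ is generated by homs across shorter intervals, and can be built by induction on $n$.

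\subsection{Graded categories and chains}
Write $[n]$ for the ordinal $\{0<...<n\}$. A functor $f:[n] \to \D$ is a string of composable arrows $f_1,...,f_n$, whose composite we denote by $|f|$. A monotone map $\alpha:[k] \to [n]$ is \emph{active} when $\alpha(0)=0$ and $\alpha(k)=n$. It cuts $f$ into \emph{blocks} $f^1,...,f^k$, where $f^r$ is the restriction of $f$ to the interval $[\alpha(r-1),\alpha(r)]$. We call $f\alpha$ the \emph{outer} string.
\begin{definition}\label{def:graded}
Let $\D$ be a small category. A \emph{$\D$-graded $E$-category} $Y$ consists of an object $Yg$ of $V$ for each arrow $g$ of $\D$, and a map
\[ \kappa_f : E(Yf_1,...,Yf_n) \to Y|f| \]
for each $n \geq 0$ and $f:[n] \to \D$. One requires $\kappa_fu=1$ when $n=1$, and
\begin{equation}\label{eq:assoc} \kappa_f\,\sigma = \kappa_{f\alpha}\,E(\kappa_{f^1},...,\kappa_{f^k}) \end{equation}
for all active $\alpha:[k] \to [n]$. A morphism is a family of maps commuting with the $\kappa_f$. The resulting category is denoted $\Enrich E_{\D}$.
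\end{definition}
\noindent The unary compositions make each $Yg$ a $T$-algebra. The maps $\kappa_f$ and the components of morphisms are then algebra maps. Any functor $\varphi:\D' \to \D$ gives a restriction functor $\varphi^*:\Enrich E_{\D} \to \Enrich E_{\D'}$.
\begin{definition}\label{def:lifting}
A \emph{lifting} of $E$ is a functor operad $F$ on $A$ together with isomorphisms $\Phi:\Enrich F_{\D} \to \Enrich E_{\D}$ for all small $\D$, which commute with the restriction functors and do not change the underlying families of algebras and algebra maps.
\end{definition}
\noindent An $E$-category with object set $S$ is an $E$-category graded by the chaotic category on $S$, and an $E$-functor $Y \to Y'$ with object map $\varphi$ is a morphism $Y \to \varphi^*Y'$. So a lifting gives $\Enrich F \iso \Enrich E$ over $\ca GA$, and answers question(\ref{q:lift}).
\\ \\
{\bf Notation}. An $[n]$-graded $E$-category will be called a \emph{chain}, and we write $\Ch_n(E)$ for $\Enrich E_{[n]}$. A chain has homs $Y(i,j)$ for $i \leq j$, and a map
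\[ \kappa_s : Y[s] := E(Y(s_0,s_1),...,Y(s_{k-1},s_k)) \to Y(s_0,s_k) \]
for each weakly increasing sequence $s=(s_0,...,s_k)$ in $[n]$. Its \emph{spine} is the sequence of algebras $(Y(0,1),...,Y(n-1,n))$, and this defines a functor
\[ p_n : \Ch_n(E) \to A^n. \]
A \emph{free chain} on $X \in A^n$ is an initial object of the comma category $X \downarrow p_n$.
\begin{lemma}\label{lem:free-free}
For $Z=(Z_1,...,Z_n)$ in $V^n$, the chain $E^Z$ with homs $E^Z(i,j)=E(Z_{i+1},...,Z_j)$ and composition maps $\sigma$ is free on $(TZ_1,...,TZ_n)$.
\end{lemma}
\begin{proof}
Let $Y$ be a chain and let $g_i:Z_i \to Y(i-1,i)$ be maps in $V$. By (\ref{eq:assoc}) the maps
\[ \varphi_{ij} = \kappa_{(i,i+1,...,j)}E(g_{i+1},...,g_j) \]
form a morphism $E^Z \to Y$, and $\varphi_{i-1,i}u=g_i$. Any morphism with this property is given by the same formula, because $\varphi_{ij}=\varphi_{ij}\sigma E(u,...,u)$.
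\end{proof}
\noindent In particular, for a functor operad $F$ every sequence $X$ has a free $F$-chain $F^X$. For an $F$-chain $Y$ with spine $X$, the counit $F^X \to Y$ has components $\kappa_{(i,i+1,...,j)}$.

A \emph{semichain} is defined like a chain, except that it has homs only for $i<j$, maps $\kappa_s$ only for strictly increasing $s$ with at least two terms, and satisfies (\ref{eq:assoc}) for injective $\alpha$. The next lemma is proved in appendix(\ref{sec:units}).
\begin{lemma}\label{lem:units}
For any multitensor $E$, the forgetful functor from chains to semichains on $[n]$ has a left adjoint $Y \mapsto Y^+$ whose unit is the identity. One has $Y^+(i,i)=E_0$, and the construction commutes with restriction to subintervals of $[n]$.
\end{lemma}

\subsection{Latching objects}
For a non-empty sequence of algebras $X=(X_1,...,X_n)$, we now attempt to construct a semichain $LX$ with spine $X$. Its restriction to an interval $[i,j]$ with $i<j$ will be $L(X_{i+1},...,X_j)$.
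\\ \\
{\bf Initial step}. When $n=1$ put $LX(0,1)=X_1$, with $\kappa_{(0,1)}$ the action of $X_1$.
\\ \\
{\bf Inductive step}. Let $n \geq 2$, and suppose that $L$ has been defined on the proper consecutive subsequences of $X$. This provides all the data of $LX$ on proper subintervals of $[n]$. A \emph{subdivision} is a subset $s=\{0=s_0<...<s_k=n\}$ with $k \geq 2$. For subdivisions $s \subseteq t$ put $t^r=t \cap [s_{r-1},s_r]$, and consider the maps
\begin{equation}\label{eq:span}
LX[t] \xleftarrow{\;\;\sigma\;\;} E(LX[t^1],...,LX[t^k]) \xrightarrow{E(\kappa_{t^1},...,\kappa_{t^k})} LX[s]
\end{equation}
in $A$. Since $k \geq 2$, they involve only proper subintervals. The \emph{latching diagram} $\Lambda X$ has one vertex $LX[s]$ for each subdivision $s$, and one span (\ref{eq:span}) for each pair $s \subseteq t$. When $s=t$ this span is a parallel pair. The diagram is finite, and it is connected because every subdivision is contained in the finest one.

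To complete the given data to a semichain is the same as to give a cocone on $\Lambda X$ in $A$. Indeed the missing data are a hom from $0$ to $n$, a map $\kappa_{(0,n)}$, and the maps $\kappa_s$ for subdivisions $s$. The unit axiom, and the instances of (\ref{eq:assoc}) with outer string $(0,n)$, say that the new hom is an algebra and that the $\kappa_s$ are algebra maps. The remaining new instances say that the $\kappa_s$ are compatible with the spans (\ref{eq:span}). If $\Lambda X$ has a colimit in $A$, we call it the \emph{latching object} of $X$, and we define $LX$ to be the semichain determined by the colimit cocone.
\\ \\
We say that $E$ \emph{admits latching objects} when this recursion succeeds for all $X$.
\begin{lemma}\label{lem:latching}
Let $X \in A^n$ with $n \geq 2$, and suppose that $L$ is defined on the proper consecutive subsequences of $X$. Then $\Lambda X$ has a colimit iff there is a free chain on $X$. In this case $(LX)^+$ is free on $X$, with unit the identity.
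\end{lemma}
\begin{proof}
Let $Y$ be a semichain and $g$ a map from $X$ to its spine. We claim that $g$ extends uniquely to algebra maps $g_{ij}:LX(i,j) \to Y(i,j)$, for the proper subintervals $[i,j]$ with $i<j$, which commute with composition. Suppose that $j-i \geq 2$ and that these maps are known on shorter intervals. By (\ref{eq:assoc}) for $Y$, the maps
\begin{equation}\label{eq:cocone} \kappa_s\,E(g_{s_0s_1},...,g_{s_{k-1}s_k}) \end{equation}
form a cocone on $\Lambda(X_{i+1},...,X_j)$. An algebra map $g_{ij}$ commutes with composition iff it is the map induced by this cocone. This proves the claim. If $\Lambda X$ has a colimit, then the same step applies to $[0,n]$. So $LX$ is the free semichain on $X$, and $(LX)^+$ is the free chain by lemma(\ref{lem:units}).

For the converse, let $Y_c$ be the chain obtained by applying $(-)^+$ to the semichain determined by a cocone $c$ on $\Lambda X$. By the claim, a morphism $Y_c \to Y_{c'}$ under $X$ is the identity on proper subintervals. Such morphisms therefore correspond, via their $(0,n)$-components, to morphisms of cocones. Thus $c \mapsto Y_c$ is a fully faithful functor into $X \downarrow p_n$.

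Suppose that $N$ is a free chain on $X$. Apply the claim to its unit, and let $c$ be the cocone (\ref{eq:cocone}) on $\Lambda X$ with vertex $N(0,n)$. The $g_{ij}$ and the identity of $N(0,n)$ determine a morphism $g:Y_c \to N$ under $X$. As $N$ is initial, there is $h:N \to Y_c$ under $X$ with $gh=1$. Hence $h_{0n}=1$, and so $hg=1$ by faithfulness. Thus $Y_c$ is initial, and $c$ is a colimit cocone.
\end{proof}
\begin{theorem}\label{thm:lift}
\emph{({\bf Lifting theorem})} For a multitensor $E$ on any category $V$ the following statements are equivalent.
\begin{enumerate}
\item $E$ has a lifting.
\item There are a functor operad $F$ on $V^{E_1}$ and isomorphisms $\Ch_n(F) \iso \Ch_n(E)$ which satisfy definition(\ref{def:lifting}) for the ordinals $[n]$ and the monotone maps between them.
\item Each $p_n:\Ch_n(E) \to (V^{E_1})^n$ has a left adjoint.
\item $E$ admits latching objects.
\end{enumerate}
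They hold whenever $V^{E_1}$ has coequalisers and pushouts. When they hold, the latching objects are the tensor products of a lifting $E'$, and every $F$ as in \emph{(2)} is isomorphic to $E'$.
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Given (2), the free $F$-chains $F^X$ yield free $E$-chains, whence (3). By lemma(\ref{lem:latching}) and induction on $n$, (3) implies (4). Finite connected colimits can be built from coequalisers and pushouts, so (4) holds when $A$ has these. From now on assume (4).

\emph{The functor operad}. Put $L_nX=(LX)^+$, where for $n=0$ we take $LX$ to be the empty semichain. By lemmas(\ref{lem:units}) and (\ref{lem:latching}) this defines a left adjoint $L_n$ to $p_n$ with identity unit. The restriction of $L_nX$ to $[i,j]$ is $L_{j-i}(X_{i+1},...,X_j)$. The same holds for morphisms, since a morphism out of a free chain is determined by its spine. Define
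\[ E'_n : A^n \to A, \qquad E'_n(X) = L_nX(0,n). \]
Thus $E'_0=E_0$ and $E'_1$ is the identity. Let
\[ q:E(X_1,...,X_n) \to E'(X_1,...,X_n) \]
be the composition map $\kappa_{(0,1,...,n)}$ of $L_nX$. It is natural in $X$.

For a $\D$-graded $E$-category $Y$ and $f:[n] \to \D$, let $\varepsilon^f:L_np_nf^*Y \to f^*Y$ be the counit. It is the unique morphism which is the identity on the spine. Denote its $(0,n)$-component by
\[ \kappa'_f : E'(Yf_1,...,Yf_n) \to Y|f|. \]
These maps have the following properties.
\begin{itemize}
\item[(a)] $\kappa'_f$ depends only on $f^*Y$, is natural in $Y$, and is the identity when $n=1$.
\item[(b)] The $(i,j)$-component of $\varepsilon^f$ is $\kappa'$ for the restriction of $f$ to $[i,j]$.
\item[(c)] $\kappa_f=\kappa'_fq$.
\end{itemize}
Here (b) holds because the restriction of $\varepsilon^f$ to $[i,j]$ is again the identity on the spine, and (c) says that $\varepsilon^f$ commutes with $\kappa_{(0,1,...,n)}$.

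For an active $\alpha:[k] \to [n]$, define the corresponding substitution $\sigma'$ of $E'$ to be the map $\kappa'_{\alpha}$ of the chain $L_nX$. By (a) it is natural in $X$, and is the identity when $k=1$. It is also the identity when $\alpha=1$, since the counit at $L_nX$ is the identity. By (b), the naturality of $\kappa'_{\alpha}$ with respect to $\varepsilon^f$ is the equation
\begin{equation}\label{eq:assoc-prime} \kappa'_f\,\sigma' = \kappa'_{f\alpha}\,E'(\kappa'_{f^1},...,\kappa'_{f^k}). \end{equation}
When $Y=L_NX$ and $f:[n] \to [N]$ is active, this is the associativity axiom for $\sigma'$. So $E'$ is a functor operad. Moreover (a) and (\ref{eq:assoc-prime}) show that $(Y,\kappa) \mapsto (Y,\kappa')$ is a functor $\Psi:\Enrich E_{\D} \to \Enrich{E'}_{\D}$, which commutes with restriction and preserves the underlying families of algebras. By construction $\Psi(L_nX)=(E')^X$.

\emph{The inverse of $\Psi$}. In arity $1$ the map $q$ is the algebra action. Applying (\ref{eq:assoc}) and then (c) in the chain $L_nX$ gives
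\begin{equation}\label{eq:q} q\,\sigma = \kappa_{\alpha}\,E(q,...,q) = \sigma'\,q\,E(q,...,q). \end{equation}
Given a $\D$-graded $E'$-category $(Y,\lambda)$, put $\kappa_f=\lambda_fq$. The unary $\kappa_f$ are the actions of the algebras $Yf$. By (\ref{eq:q}) and the naturality of $q$,
\[ \kappa_f\sigma = \lambda_f\,\sigma'\,q\,E(q) = \lambda_{f\alpha}\,E'(\lambda_{f^r})\,q\,E(q) = \lambda_{f\alpha}\,q\,E(\lambda_{f^r}q) = \kappa_{f\alpha}E(\kappa_{f^r}). \]
This defines a functor $\Phi:\Enrich{E'}_{\D} \to \Enrich E_{\D}$ which commutes with restriction, and $\Phi\Psi=1$ by (c).

To see that $\Psi\Phi=1$, take $(Y,\lambda)$ and $f:[n] \to \D$, and let $X$ be the spine of $f^*Y$. The counit $(E')^X \to f^*Y$ of $E'$-chains is the identity on the spine and has $(0,n)$-component $\lambda_f$. Applying $\Phi$ gives a morphism $L_nX \to f^*\Phi Y$ with the same components, which must be $\varepsilon^f$. Hence $\kappa'_f=\lambda_f$. So $E'$ is a lifting, and (4) implies (1).

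\emph{Uniqueness}. Let $F$ be as in (2), with isomorphisms $\Theta:\Ch_n(F) \to \Ch_n(E)$. Both $L_nX$ and $\Theta F^X$ are free on $X$. So there is a unique isomorphism $\iota_X:L_nX \to \Theta F^X$ which is the identity on the spine. It is natural in $X$ and compatible with restriction to subintervals. Write $\iota:E'(X) \to F(X)$ for its $(0,n)$-component, which is the identity when $n=1$.

For an $F$-chain $Y$ on $[k]$ with spine $X'$, the composite $L_kX' \to \Theta F^{X'} \to \Theta Y$ is the counit. Hence the map $\kappa'_{(0,1,...,k)}$ of $\Theta Y$ is $\kappa_{(0,1,...,k)}\iota$, where $\kappa$ is the composition of $Y$. Taking $Y=\alpha^*F^X$ for an active $\alpha$, we find that the map $\kappa'_{\alpha}$ of $\Theta F^X$ is $\sigma^F\iota$. The naturality of $\kappa'_{\alpha}$ with respect to $\iota_X$ now reads
\[ \iota\,\sigma' = \sigma^F\,\iota\,E'(\iota,...,\iota), \]
and so $\iota$ is an isomorphism of functor operads.
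\end{proof}

\section{The lifted functor operad}\label{sec:lifted}

\subsection{Existence and examples}
For $n=2$ there is just one subdivision. The latching diagram of algebras $(X_1,x_1)$ and $(X_2,x_2)$ is then the pair
\begin{equation}\label{eq:basic} \sigma,\; E(x_1,x_2) : E(TX_1,TX_2) \rightrightarrows E(X_1,X_2), \end{equation}
which we call their \emph{basic pair}. Its coequaliser in $A$ is $E'(X_1,X_2)$. In the next arity, $E'(X_1,X_2,X_3)$ is glued together in $A$ from
\[ E(E'(X_1,X_2),X_3), \qquad E(X_1,X_2,X_3), \qquad E(X_1,E'(X_2,X_3)). \]
On free algebras lemma(\ref{lem:free-free}) gives $E'(TZ_1,...,TZ_n) \iso E(Z_1,...,Z_n)$.
\begin{corollary}\label{cor:cases}
A multitensor $E$ on $V$ has a lifting in each of the following cases.
\begin{enumerate}
\item $V$ has binary coproducts and $V^{E_1}$ has reflexive coequalisers.
\item $V$ is cocomplete and $E_1$ is accessible.
\item $V=\Set$.
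\item Idempotents split in $V$, and every $E_1$-algebra is a retract of a free one.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1) the coproduct of algebras $X$ and $Y$ exists, as the coequaliser of a reflexive pair $T(TX+TY) \rightrightarrows T(X+Y)$ \cite{Lin}. Binary coproducts and reflexive coequalisers then give all coequalisers and pushouts. Cases (2) and (3) are instances of (1). For the algebras of an accessible monad on a cocomplete category have coequalisers (\cite{Kel}, or appendix(A.2) of \cite{BCW11}), and so do the algebras of any monad on $\Set$ (section(9.3) of \cite{TTT}).

In case (4) the functor $A^n(X,p_n-)$ on $\Ch_n(E)$ is a retract of a representable functor, by lemma(\ref{lem:free-free}). Idempotents in $\Ch_n(E)$ can be split one hom at a time, so this functor is representable. Thus $p_n$ has a left adjoint.
\end{proof}
\begin{example}\label{ex:monoidal}
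A monoidal monad $T$ on a monoidal category $V$ gives the multitensor $E(Z_1,...,Z_n)=T(Z_1 \otimes ... \otimes Z_n)$. A graded $E$-category is a graded $V$-category whose homs are $T$-algebras and whose compositions are multilinear. The coequaliser of (\ref{eq:basic}) is the tensor product of algebras of \cite{Lin,Gui}, and \cite{Seal} gives conditions under which this is part of a monoidal structure. By theorem(\ref{thm:lift}), it is the binary part of a functor operad with the expected enriched categories as soon as $V^T$ has coequalisers and pushouts.

For the free abelian group monad and the power set monad on $\Set$, the usual tensor products of abelian groups and of sup-lattices satisfy definition(\ref{def:lifting}). So they agree with $E'$. Neither multitensor is distributive, and the second is not accessible.
\end{example}

\subsection{Preservation of colimits}
\begin{proposition}\label{prop:colimits}
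Suppose that $E$ has a lifting, that $V$ has colimits of shape $J$, and that $E$ preserves them in each variable. Then $V^{E_1}$ has colimits of shape $J$, and $E'$ preserves them in each variable. In particular $E'$ inherits distributivity and $\lambda$-accessibility from $E$.
\end{proposition}
\begin{proof}
As $T$ preserves $J$-colimits, $U$ creates them. So the $E_k$, regarded as functors into $A$, preserve them in each variable. We argue by induction on $n$, the cases $n \leq 1$ being trivial. The diagram $\Lambda X$ and its colimit cocone are natural in $X$. Fix all the entries of $X$ except $X_r$. In each vertex of $\Lambda X$ the variable $X_r$ occurs exactly once, inside some $E'_m$ with $m<n$. So each vertex preserves $J$-colimits as a functor of $X_r$, and hence so does the colimit $E'(X)$.
\end{proof}

\subsection{Functoriality}
A lax monoidal functor $(H,\psi):(W,F) \to (V,E)$ is a functor $H$ with natural maps $\psi:E(HX_1,...,HX_n) \to HF(X_1,...,X_n)$ such that $\psi u=H(u)$ and $\psi\sigma=H(\sigma)\psi E(\psi,...,\psi)$. By (\ref{eq:q}), $(U,q):(A,E') \to (V,E)$ is an example. The next result says that lifting is a coreflection onto functor operads wherever it is defined. For distributive accessible multitensors this is shown in section(3) of \cite{BCW13}.
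\begin{proposition}\label{prop:coreflection}
Suppose that $E$ has a lifting, and let $F$ be a functor operad on $W$. Then composition with $(U,q)$ is an isomorphism from the category of lax monoidal functors $(W,F) \to (V^{E_1},E')$ and monoidal transformations, to the category of those $(W,F) \to (V,E)$.
\end{proposition}
\begin{proof}
Given $(H,\psi):(W,F) \to (V,E)$, the unary part of $\psi$ makes each $HX$ into an algebra $H'X$. An $F$-chain $Y$ is sent to an $E$-chain $HY$, with hom algebras $H'Y(i,j)$ and composition maps $H(\kappa)\psi$. Define $\psi'$ at $X \in W^n$ to be the map $\kappa'_{(0,1,...,n)}$ of $HF^X$. It is natural in $X$, it is the identity for $n=1$, and $\psi'q=\psi$ by property (c).

For an active $\alpha$, apply $H$ to the counit at the $F$-chain $\alpha^*F^X$. The naturality of $\kappa'$ with respect to this morphism shows that the map $\kappa'_{\alpha}$ of $HF^X$ is $H'(\sigma)\psi'$. So (\ref{eq:assoc-prime}) becomes $\psi'\sigma'=H'(\sigma)\psi'E'(\psi',...,\psi')$, and $(H',\psi')$ is a factorisation of $(H,\psi)$.

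For any factorisation $(H'',\psi'')$, the unary part of $\psi''$ is the identity, which forces $H''=H'$. Also $\Phi(H''F^X)=HF^X$, so $H''F^X=\Psi(HF^X)$ and $\psi''=\psi'$. Finally, a monoidal transformation $H_1 \to H_2$ induces morphisms of chains $H_1F^X \to H_2F^X$. Its components are therefore algebra maps which commute with $\psi'$.
\end{proof}

\section{The distributive case}\label{sec:distributive}

In general a functor operad is not determined by its ungraded enriched categories, and this is the reason for the gradings in definition(\ref{def:lifting}).
\begin{example}\label{ex:nonunique}
The ordered set $V=\N \cup \{\infty\}$ carries the two finitary monoidal structures $x+y$ and $x+y+xy$. Both have unit $0$, and $\infty$ is absorbing for both. They are not isomorphic, since $V$ has no non-trivial automorphism. Writing $*$ for either one, an enriched category satisfies $Y(a,b)*Y(b,c) \leq Y(a,c)$. As $x*y \geq \max(x,y)$, all its homs are equal to a single $x$, and $x*x \leq x$. So in both cases the enriched categories are exactly the $V$-graphs which are constant at $0$ or at $\infty$.
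\end{example}
For distributive multitensors the gradings make no difference. We say that $E$ \emph{preserves $\emptyset$} when $V$ has an initial object $\emptyset$, and $E(Z_1,...,Z_n)$ is initial whenever some $Z_i$ is. In that case an algebra is initial iff its underlying object is.
\begin{theorem}\label{thm:ungraded}
Let $E$ be a multitensor on $V$ which preserves $\emptyset$. Then the following statements are equivalent.
\begin{enumerate}
\item $E$ has a lifting.
\item There is a functor operad $F$ on $V^{E_1}$ which preserves $\emptyset$, with $\Enrich F \iso \Enrich E$ over $\ca GV$.
\end{enumerate}
If $\emptyset$ is strict and $V$ has a terminal object, they are equivalent to
\begin{itemize}
\item[(3)] There is a functor operad $F$ on $V^{E_1}$ with $\Enrich F \iso \Enrich E$ over $\ca GV$.
\end{itemize}
If $V$ has coproducts and $E$ is distributive, they are equivalent to
\begin{itemize}
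\item[(4)] The forgetful functor $\Enrich E \to \ca G(V^{E_1})$ has a left adjoint.
\end{itemize}
Any $F$ as in \emph{(2)}, or as in \emph{(3)} under the stated hypotheses, becomes isomorphic to $E'$ after transport along an automorphism of $V^{E_1}$ over $V$.
\end{theorem}
\begin{proof}
A chain $Y$ on $[n]$ extends uniquely to an $E$-category $\ext Y$ with objects $0,...,n$ and with $\ext Y(i,j)=\emptyset$ for $i>j$. This is because any composition map or axiom which involves a backward step has an initial domain. Morphisms of chains correspond to identity on objects $E$-functors between the extensions. The same applies to any multitensor which preserves $\emptyset$.

$(1){\Rightarrow}(2)$: Take $F=E'$, and use proposition(\ref{prop:colimits}) with $J$ empty.

$(2){\Rightarrow}(1)$: By the first paragraph, the given isomorphism restricts to isomorphisms $\Theta:\Ch_n(F) \to \Ch_n(E)$ which preserve underlying objects and maps in $V$. For $Y \in \Ch_n(F)$ and a monotone $\alpha:[m] \to [n]$, there is an $F$-functor $\ext(\alpha^*Y) \to \ext Y$ with object map $\alpha$, whose hom maps for $i \leq j$ are identities. The same morphism of $V$-graphs is then an $E$-functor, which says that $\Theta\alpha^*Y=\alpha^*\Theta Y$.

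It remains to compare the algebra structures on the homs. Define $\theta:A \to A$ over $V$ by $\theta X=(\Theta F^X)(0,1)$. For $Y \in \Ch_1(F)$ the counit $F^{Y(0,1)} \to Y$ has identity $(0,1)$-component, so $(\Theta Y)(0,1)=\theta(Y(0,1))$ as algebras. Restricting along maps $[1] \to [n]$ gives $(\Theta Y)(i,j)=\theta(Y(i,j))$ for all $F$-chains $Y$. Free $E$-chains on $[1]$ always exist by lemma(\ref{lem:units}). So the same argument gives a functor $\theta'$ with the analogous property for $\Theta^{-1}$, and $\theta'$ is inverse to $\theta$. The transport of $F$ along $\theta$ thus satisfies theorem(\ref{thm:lift})(2). Hence $E$ has a lifting, and this transport is isomorphic to $E'$.

$(2){\Leftrightarrow}(3)$: We show that any $F$ as in (3) preserves $\emptyset$. Let $Y$ be the $V$-graph on $\{0,1\}$ with $Y(0,1)=\emptyset$ and the other three homs terminal. Every path from $0$ to $1$ contains the step $(0,1)$. So each required composition map, and each axiom, has either an initial domain or a terminal codomain, and $Y$ is an $E$-category. Hence $Y$ underlies an $F$-category, whose homs are initial and terminal algebras. If $X_r$ is initial, a path $(0,...,0,1,...,1)$ gives a map
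\[ F(X_1,...,X_n) \to F(1,...,1,\emptyset,1,...,1) \to \emptyset. \]
By strictness $F(X_1,...,X_n)$ is initial.

$(1){\Rightarrow}(4)$: By proposition(\ref{prop:colimits}), $A$ has coproducts and $E'$ is distributive. The enriched categories of a distributive multitensor on $A$ are monadic over $\ca GA$ \cite{Web}, and $\Enrich E \iso \Enrich{E'}$ over $\ca GA$.

$(4){\Rightarrow}(1)$: For $X \in A^n$ let $P$ be the $A$-graph on $\{0,...,n\}$ with $P(i-1,i)=X_i$ and all other homs initial. Let $\eta:P \to N$ exhibit the free $E$-category on $P$, and let $Y$ be the chain with $Y(i,j)=N(\eta i,\eta j)$. The evident $E$-functor $c:\ext Y \to N$ satisfies $\eta=c\eta'$ for an identity on objects map $\eta':P \to \ext Y$. Let $s:N \to \ext Y$ be the $E$-functor with $s\eta=\eta'$. Then $cs=1$, and $sc$ is the identity on objects. The hom maps of $c$ for $i \leq j$ are identities, hence so are the corresponding hom maps of $s$. The other homs of $\ext Y$ are initial, so $sc=1$. Thus $\ext Y$ is free on $P$, and it follows that $Y$ is a free chain on $X$. Now apply theorem(\ref{thm:lift}).
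\end{proof}
Together with corollary(\ref{cor:cases}) and proposition(\ref{prop:colimits}), this gives
\begin{corollary}\label{cor:BCW}
Let $E$ be a distributive multitensor on a category $V$ with coproducts, and suppose that $V^{E_1}$ has reflexive coequalisers. Then there is a distributive functor operad $E'$ on $V^{E_1}$ with $\Enrich{E'} \iso \Enrich E$ over $\ca GV$, and the lax monoidal category $(V^{E_1},E')$ is unique up to isomorphism. If $V$ has $\lambda$-filtered colimits and $E$ is $\lambda$-accessible, then so is $E'$.
\end{corollary}
\noindent The lifting theorem of \cite{BCW11,BCW13} is the case in which $V$ is cocomplete and $E$ is $\lambda$-accessible.
\begin{remark}
Outside the hypotheses of theorem(\ref{thm:ungraded})(3), we do not characterise the individual multitensors for which question(\ref{q:lift}) has an ungraded solution. Such a solution need not be a lifting, by example(\ref{ex:nonunique}).
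\end{remark}

\section{A multitensor with no lifting}\label{sec:counter}

Fix $1 \leq d \leq \infty$ and let $V$ be the category of $d$-globular sets, so that for $d=1$ it is the category of directed graphs. For $G \in V$ write $G_0$ for the set of vertices and $G(v,w)$ for the set of $1$-cells from $v$ to $w$. A set is regarded as a globular set having only vertices.

Let $A$ be the category whose objects are globular sets $G$ equipped with a function $a:G_0 \to G_0$, and for each vertex $v$ a function
\[ m_v : \ca P(G(v,v)) \to G(v,av). \]
Here $\ca P$ is the covariant power set functor, and morphisms preserve $a$ and the $m_v$. This is the category of algebras for the pointed endofunctor of $V$ which adjoins to $G$, for each vertex $v$, a new vertex and one $1$-cell from $v$ to it for each set of loops at $v$. So $U:A \to V$ creates split coequalisers.

The free object $TG$ on $G$ has vertex set $\N \times G_0$, with $(0,v)$ identified with $v$. Besides the cells of $G$, it has a $1$-cell $(0,v) \to (1,v)$ for each $S \subseteq G(v,v)$, and a single $1$-cell $(p,v) \to (p+1,v)$ for each $p \geq 1$. No new loops have been created. So we may put $a(p,v)=(p+1,v)$ and take the new $1$-cells as the values of $m$, and the universal property is then immediate. By Beck's theorem $A \iso V^T$. Clearly $T$ preserves coproducts.

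Define $E_1=T$, with $u$ the unit of $T$, and for $n \neq 1$ put
\[ E(G_1,...,G_n) = T((G_1)_0 \times ... \times (G_n)_0). \]
For every $n$, including $n=1$, the vertex set of $E(G_1,...,G_n)$ is $\N \times \prod_i(G_i)_0$. We define $\sigma:E_k(E_{n_1},...,E_{n_k}) \to E_{n_1+...+n_k}$ to be the multiplication of $T$ when $k=1$. When $k \neq 1$ its domain is the free algebra on a set of vertices, and we take the unique algebra map which acts on vertices by
\begin{equation}\label{eq:vertices} (p,(p_1,v^1),...,(p_k,v^k)) \mapsto (p+p_1+...+p_k,\;v^1...v^k). \end{equation}
Here $v^1...v^k$ is the concatenation of the tuples $v^r$. Formula (\ref{eq:vertices}) also describes $\sigma$ on vertices when $k=1$.

All the maps $\sigma$ and $E(g_1,...,g_n)$ are algebra maps. This fact and the monad laws give $\sigma u=1$. They also give the naturality of $\sigma$ and the other two axioms whenever the outermost functor is $E_1$. When the outermost functor is $E_k$ with $k \neq 1$, each of these conditions is an equation between algebra maps out of the free algebra on a set of vertices. So it can be checked on vertices, where it follows from (\ref{eq:vertices}) and the laws of addition in $\N$. Thus $E$ is a multitensor. It is distributive because $T$, $(-)_0$ and products of sets preserve coproducts in each variable.
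\begin{theorem}\label{thm:counter}
For this distributive multitensor $E$ on $d$-globular sets, there is no functor operad $F$ on $V^{E_1}$ such that $\Enrich F \iso \Enrich E$ over $\ca GV$.
\end{theorem}
\begin{proof}
By theorems(\ref{thm:ungraded}) and (\ref{thm:lift}) it suffices to find a basic pair with no coequaliser. Take both algebras to be terminal. Then (\ref{eq:basic}) is the pair $T(\N \times \N) \rightrightarrows T(\{*\})$ which sends the generator $(p_1,p_2)$ to $(p_1+p_2,*)$ and to $(0,*)$ respectively. An algebra map $T(\{*\}) \to Z$ is a vertex $z$ of $Z$, and it coequalises the pair iff $az=z$. So a coequaliser would be initial among algebras $Z$ equipped with a vertex $z$ fixed by $a$.

Suppose that $(Z,z)$ is initial, and put $S=Z(z,z)$. Choose a set $K$ of larger cardinality than $S$, and a function $m:\ca PK \to K$ such that $m(K') \notin K'$ for all proper subsets $K'$. This defines an algebra with one vertex, with $K$ as its set of $1$-cells, and with no higher cells. By initiality there is an algebra map $h$ from $Z$ to it. Since $az=z$ we have $m_z(S) \in S$, and so
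\[ m(hS) = h(m_z(S)) \in hS. \]
Hence $hS=K$, which is impossible by the choice of $K$.
\end{proof}
\noindent Thus accessibility cannot simply be deleted from the theorem of \cite{BCW11}. In view of corollary(\ref{cor:cases}), question(\ref{q:lift}) has a positive answer for all multitensors on $d$-globular sets iff $d=0$.

\section{The range of the lifting theorem}\label{sec:range}

The unary part of a distributive multitensor preserves coproducts. We now decide which coproduct preserving monads guarantee a lifting. In this section $V$ is a locally small category with finite limits and small coproducts, the coproducts being disjoint and stable under pullback. Any Grothendieck topos is an example. In such a category the initial object is strict and idempotents split.
\begin{theorem}\label{thm:range}
For a coproduct preserving monad $T$ on $V$ the following statements are equivalent.
\begin{enumerate}
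\item Every multitensor with unary part $T$ has a lifting.
\item Question(\ref{q:lift}) has a positive answer for every multitensor with unary part $T$.
\item Either $V^T$ has coequalisers, or every $T$-algebra is a retract of a free one.
\end{enumerate}
\end{theorem}
By corollary(\ref{cor:cases}), (3) implies (1), and (1) implies (2). For the remaining implication we shall encode an arbitrary parallel pair in $A=V^T$ inside a basic pair. The functor $U$ creates limits and coproducts and is conservative, so coproducts in $A$ are also disjoint and stable. Thus for any set $I$, taking fibres gives an equivalence $A/\coprod_I1 \simeq A^I$.

Let $(X,x)$ be an algebra. Write its canonical presentation as
\[ d_0,d_1 : P_1 \rightrightarrows P_0, \qquad x:P_0 \to X, \]
where $P_1=T^2X$, $P_0=TX$, $d_0$ is the multiplication of $T$, and $d_1=Tx$.
\begin{lemma}\label{lem:encode}
Suppose that $X$ is not a retract of a free algebra, and let $f,g:B \to C$ be maps in $A$. Then there is a functor $G:A \to A$ such that, if $Gd_0$ and $Gd_1$ have a coequaliser, then so do $f$ and $g$.
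\end{lemma}
\begin{proof}
For $Z \in A$ consider the graph with vertex set $A(P_1,Z)$ and edge set $A(P_0,Z)$, in which an edge $h$ runs from $hd_0$ to $hd_1$. This graph is functorial in $Z$. Since $d_0$ and $d_1$ have a common section, $hd_i=h'd_j$ implies $h=h'$. So each connected component is an isolated vertex, a single edge with distinct ends, or a single loop. Let $\pi Z$ be the set of components, and put
\[ GZ = \coprod_{c \in \pi Z} G_c, \qquad G_c = \begin{cases} B & \text{if $c$ is an isolated vertex,} \\ C & \text{if $c$ is an edge with distinct ends,} \\ 1 & \text{if $c$ is a loop.} \end{cases} \]
A map $Z \to Z'$ sends each component $c$ into a component $c'$. We define $G_c \to G_{c'}$ to be the unique map if $c'$ is a loop, and the identity if $c$ and $c'$ are of the same kind. In the remaining case an isolated vertex goes to the source or the target of an edge with distinct ends, and we use $f$ or $g$ respectively. These choices respect composition, so $G$ is a functor.

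The maps $x$ and $xd_0=xd_1$ make $Gd_0,Gd_1:GP_1 \rightrightarrows GP_0$ into a pair over $\coprod_{\pi X}1$. Suppose that this pair has a coequaliser in $A$. That is then also a coequaliser in $A/\coprod_{\pi X}1 \simeq A^{\pi X}$. The projections $A^{\pi X} \to A$ have right adjoints, so each fibre of the pair has a coequaliser. We shall use the fibre
\begin{equation}\label{eq:fibre} (GP_1)_{\ell} \rightrightarrows (GP_0)_{\ell} \end{equation}
over the component $\ell \in \pi X$ which consists of the loop $x$ and its vertex $xd_0$.

No loop in the graph of $P_0$ lies over $\ell$. For if $h:P_0 \to P_0$ satisfies $hd_0=hd_1$ and $xh=x$, then $h=h'x$ for some algebra map $h':X \to P_0$. Then $xh'=1$, contrary to the hypothesis on $X$. It follows that no loop in the graph of $P_1$ lies over $\ell$ either.

Consequently a map $(GP_0)_{\ell} \to W$ amounts to maps $\beta_k:B \to W$ for all $k:P_1 \to P_0$ with $xk=xd_0$, and $\gamma_h:C \to W$ for all $h:P_0 \to P_0$ with $xh=x$, such that
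\[ \beta_{hd_0}=\gamma_hf, \qquad \beta_{hd_1}=\gamma_hg. \]
It coequalises (\ref{eq:fibre}) iff $\beta_{d_0k}=\beta_{d_1k}$ and $\gamma_{d_0h}=\gamma_{d_1h}$ for all vertices $k$ and edges $h$ of the graph of $P_1$ which lie over $\ell$. Now $P_0$ and $P_1$ are free and the canonical presentation is split in $V$. So
\[ A(P_j,P_1) \rightrightarrows A(P_j,P_0) \to A(P_j,X) \]
is a coequaliser of sets for $j=0,1$. The condition therefore says that the families $\beta$ and $\gamma$ are constant. Both are non-empty, since they include $\beta_{d_0}$ and $\gamma_1$. Hence the maps to $W$ which coequalise (\ref{eq:fibre}) correspond, naturally in $W$, to maps $\gamma:C \to W$ with $\gamma f=\gamma g$. So the coequaliser of (\ref{eq:fibre}) is a coequaliser of $f$ and $g$.
\end{proof}
\begin{proof}[Proof of theorem(\ref{thm:range})]
It remains to show that (2) implies (3). Suppose that $X$ is not a retract of a free algebra, let $f,g$ be a parallel pair in $A$, and take $G$ as in lemma(\ref{lem:encode}). Put $E_0=\emptyset$ and $E_1=T$. For $n \geq 2$ put
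\[ E(Z_1,...,Z_n) = \begin{cases} \emptyset & \text{if some $Z_i$ is initial,} \\ G(TZ_1) & \text{if $n=2$ and no $Z_i$ is initial,} \\ 1 & \text{if $n \geq 3$ and no $Z_i$ is initial.} \end{cases} \]
These are functors because $\emptyset$ is strict. Note also that $TZ$ is initial iff $Z$ is.

The domain of a substitution map is initial if it involves $E_0$ or an initial argument. Otherwise its codomain is terminal as soon as there are three or more arguments. In these cases $\sigma$ is forced. Three cases remain. We take $TT \to T$ to be the multiplication $\mu$, we take $TE_2 \to E_2$ to be the action of the algebra $G(TZ_1)$, and we take $E(TZ_1,TZ_2) \to E(Z_1,Z_2)$ to be $G(\mu_{Z_1})$.

In the same way, naturality and the axioms hold automatically unless there are one or two arguments, none of them initial, and $E_0$ does not occur. The remaining instances follow from the monad laws for $T$ and the fact that $G$ is a functor with values in algebras. So $E$ is a multitensor with unary part $T$, and it preserves $\emptyset$.

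By (2) and theorems(\ref{thm:ungraded}) and (\ref{thm:lift}), every basic pair of $E$ has a coequaliser. The initial algebra is free, so $X$ is not initial, and by strictness neither is the terminal algebra $1$. The basic pair of $(X,1)$ is therefore $Gd_0,Gd_1:GP_1 \rightrightarrows GP_0$. By lemma(\ref{lem:encode}), $f$ and $g$ have a coequaliser.
\end{proof}

\appendix

\section{Adjoining units to a semichain}\label{sec:units}

Here we prove lemma(\ref{lem:units}). Note that $\sigma:E_0 \to E_0$ is the identity, by the axiom $\sigma E(u,...,u)=1$ in arity $0$.
\\ \\
{\bf Construction}. Let $Y$ be a semichain. Put $Y^+(i,j)=Y(i,j)$ for $i<j$, and $Y^+(i,i)=E_0$. For a one-term sequence put $Y[(i)]=E_0$ and $\kappa_{(i)}=1$, so that $\kappa_t$ is now defined for every strictly increasing $t$. For a weakly increasing $s$, let $\overline{s}$ be the result of deleting repetitions. For $i \leq j$ let
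\[ w : Y^+(i,j) \to Y[\overline{(i,j)}] \]
be $u$ if $i<j$, and the identity of $E_0$ if $i=j$. Define
\[ \delta_s = \sigma E(w,...,w) : Y^+[s] \to Y[\overline{s}], \qquad \kappa^+_s = \kappa_{\overline{s}}\,\delta_s. \]
If $s$ is strictly increasing then $\delta_s=1$, so $\kappa^+$ extends $\kappa$. The construction visibly commutes with restriction to subintervals. The only new instance of the unit axiom is for $\kappa^+_{(i,i)}=\sigma:E_1E_0 \to E_0$, and it holds because $\sigma u=1$.
\\ \\
{\bf Associativity}. Let $t$ be a weakly increasing sequence, cut into blocks $t^1,...,t^k$ with outer sequence $s$. We must show that
\begin{equation}\label{eq:plus} \kappa^+_t\,\sigma = \kappa^+_s\,E(\kappa^+_{t^1},...,\kappa^+_{t^k}). \end{equation}
The naturality and associativity of $\sigma$ give $\delta_t\sigma=\sigma E(\delta_{t^1},...,\delta_{t^k})$. So (\ref{eq:plus}) is obtained from the same equation for $\overline{t}$, with blocks $\overline{t^1},...,\overline{t^k}$, by precomposing with $E(\delta_{t^1},...,\delta_{t^k})$. We may therefore suppose that $t$ is strictly increasing, although some blocks may have just one term.

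Let $t^{r_1},...,t^{r_l}$ be the blocks with at least two terms. Their outer sequence is $\overline{s}$. Put
\[ e = \sigma E(w_1,...,w_k) : E(Y[t^1],...,Y[t^k]) \to E(Y[t^{r_1}],...,Y[t^{r_l}]), \]
where $w_r$ is $u$ for these blocks and the identity of $E_0$ for the others. By the naturality of $u$ and $\sigma$,
\[ \delta_s\,E(\kappa_{t^1},...,\kappa_{t^k}) = E(\kappa_{t^{r_1}},...,\kappa_{t^{r_l}})\,e, \]
and by the multitensor axioms $\sigma e=\sigma E(\sigma w_1,...,\sigma w_k)=\sigma$. Hence the right hand side of (\ref{eq:plus}) is
\[ \kappa_{\overline{s}}\,E(\kappa_{t^{r_1}},...,\kappa_{t^{r_l}})\,e = \kappa_t\,\sigma\,e = \kappa_t\,\sigma. \]
The first equality is the semichain axiom when $l \geq 1$, and is trivial when $l=0$. So $Y^+$ is a chain whose underlying semichain is $Y$.
\\ \\
{\bf Universal property}. Let $Z$ be a chain and $g:Y \to Z$ a morphism of semichains. Since $\kappa^+_{(i)}=1$, an extension of $g$ to $Y^+$ must have $g_{ii}=\kappa^Z_{(i)}$. We check that this choice gives a morphism of chains.

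For strictly increasing $t$ write $g[t]:Y[t] \to Z[t]$ for $E(g,...,g)$. Then $\kappa^Z_t\,g[t]=g\,\kappa_t$, and this includes the case of one-term sequences. Let $s=(s_0,...,s_k)$ be weakly increasing, and put $b^r=\overline{(s_{r-1},s_r)}$. The $b^r$ cut $\overline{s}$ into blocks with outer sequence $s$, and $g_{s_{r-1}s_r}=\kappa^Z_{b^r}\,g[b^r]\,w$. Using (\ref{eq:assoc}) in $Z$ and then the naturality of $\sigma$, we obtain
\begin{align*}
\kappa^Z_s\,E(g,...,g) &= \kappa^Z_s\,E(\kappa^Z_{b^r})\,E(g[b^r])\,E(w) = \kappa^Z_{\overline{s}}\,\sigma\,E(g[b^r])\,E(w) \\
&= \kappa^Z_{\overline{s}}\,g[\overline{s}]\,\delta_s = g\,\kappa_{\overline{s}}\,\delta_s = g\,\kappa^+_s.
\end{align*}
This completes the proof of lemma(\ref{lem:units}). \qed

\end{document}
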